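\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\MM}{{\mathcal M}}

\begin{document}
\title[The $A_2$ theorem without iteration]
{A proof of the $A_2$ theorem without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the linear $A_2$ bound for Calder\'on-Zygmund operators without constructing a sparse family and without any recursion.
A maximal truncation of the operator is written as a telescoping sum over all dyadic cubes, and this sum is estimated
by one application of Fubini's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Calder\'on-Zygmund operator $T$ on $\R^n$. Write $f_Q=\frac{1}{|Q|}\int_Qf$, and recall that the class $A_2$
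consists of the weights $w$ for which
$$\|w\|_{A_2}=\sup_{Q}w_Q\,(w^{-1})_Q$$
is finite, the supremum being over all cubes. The subject of this note is the following theorem of T. Hyt\"onen \cite{H}.

\begin{theorem}\label{a2} If $w\in A_2$, then
\begin{equation}\label{lin}
\|Tf\|_{L^2(w)}\le c(n,T)\|w\|_{A_2}\|f\|_{L^2(w)}.
\end{equation}
\end{theorem}

The original proof represented $T$ by Haar shifts. The main later simplifications are:

\begin{list}{\labelitemi}{\leftmargin=1em}
\item domination in norm by sparse operators (A. Lerner \cite{L1}, 2013), for which (\ref{lin}) has a short proof
due to D. Cruz-Uribe, J. Martell and C. P\'erez \cite{CMP};
\item pointwise sparse domination (J. Conde-Alonso and G. Rey \cite{CR}, 2016; A. Lerner and F. Nazarov \cite{LN}, 2019);
\item a recursion applied directly to truncations of $T$ (M. Lacey \cite{La}, 2017);
\item a shorter recursion using the grand maximal truncation (A. Lerner \cite{L2}, 2016);
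\item a version of it which needs only the weak type $(1,1)$ of $T$ and the smoothness of the kernel
(A. Lerner and S. Ombrosi \cite{LO}, 2020).
\end{list}

Another recursion, based on simultaneous Calder\'on-Zygmund decompositions of two functions, is surveyed in \cite{BC}.

The simplest of these proofs, to our knowledge, is that of \cite{LO}. One defines an exceptional set in a cube, applies the
Calder\'on-Zygmund decomposition to its indicator, and estimates $T$ on the selected cubes. This step is then iterated, the
resulting local bounds are glued along a partition of $\R^n$, and (\ref{lin}) is proved for the sparse operator so obtained.

We start from the same classical facts, and we keep the exceptional sets and the local estimate for $T$. The selection of cubes,
the iteration, the gluing and the sparse operator all disappear. We show directly that, for bounded $f,g$ with compact support,
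\begin{equation}\label{ineq}
\int_{\R^n}|Tf||g|\le c(n,T)\int_{\R^n}\MM(f,g),
\end{equation}
where
$$\MM(f,g)(x)=\sup\{|f|_B|g|_B: B\text{ is a cube centered at }x\}.$$
From here (\ref{lin}) follows by the Cauchy-Schwarz inequality.

The operator $\MM$ is the centered form of the maximal function introduced in \cite{LOPTT}. Its integral is comparable to the
supremum of sparse forms (see \cite{CDO,LoN}), so (\ref{ineq}) is a known inequality, and only its proof is new.
The passage from (\ref{ineq}) to (\ref{lin}) is essentially the argument of \cite{CMP}; it is used in the same form in the recent
paper \cite{L3}, where a one-sided analogue of (\ref{ineq}) is obtained by recursion.

Our main observation concerns the dyadic grand maximal truncation $M_Tf$. Taking increments of a running maximum, we write it
\emph{exactly} as a sum $\sum_Qa_Q\chi_Q$ with $a_Q\ge0$. The part of this sum coming from the subcubes of a given cube is at most
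$M_T$ applied to the restriction of $f$ to a neighborhood of that cube. Such a sum can be estimated at once by a well-known device:
replace each cube by a major subset and use Fubini's theorem. This device comes from the duality proofs of
C. Fefferman and E. Stein \cite{FS} and of R. Coifman, Y. Meyer and E. Stein \cite{CMS}; for a discrete version see \cite{FJ}.
General dyadic sums were treated by sparse recursion in \cite{LLO}.

Sections 2 and 3 contain the whole proof of Theorem \ref{a2}. In Section 4, which is not needed for it, we recover the estimate
of \cite{L1} for maximal truncations in Banach function spaces. We do not reprove the pointwise sparse bound.

\section{Preliminaries}
\subsection{Calder\'on-Zygmund operators}

We assume that $T$ is linear and bounded on $L^2(\R^n)$, and that for $f\in L^2$ with compact support
$$Tf(x)=\int_{\R^n}K(x,y)f(y)dy\quad\text{for a.e. }x\notin\operatorname{supp}f.$$
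Here $|K(x,y)|\le c|x-y|^{-n}$ and, for some $0<\delta\le 1$,
$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le c\frac{|x-x'|^{\delta}}{|x-y|^{n+\delta}}$$
if $|x-x'|<|x-y|/2$. The letter $c$ denotes constants depending only on $n$ and $T$, and $L_c^\infty$ is the space of bounded
functions with compact support.

\subsection{Cubes and maximal operators}

Cubes are half-open with sides parallel to the axes, and $\ell_Q$ is the sidelength of $Q$. Let $Q^*=5\sqrt n\,Q$ be the concentric
dilate of $Q$; note that $R\subseteq Q$ implies $R^*\subseteq Q^*$. We use only the standard dyadic grid $\D$, and
$\widehat Q$ denotes the parent of $Q\in\D$.

Let $Mf(x)=\sup_{Q\ni x}|f|_Q$, with the supremum over all cubes. For a weight $v$, let
$$M_vf(x)=\sup_B\frac{1}{v(B)}\int_B|f|v,$$
with the supremum over the cubes $B$ centered at $x$. Besides the Lebesgue differentiation theorem, we use two textbook facts.
\begin{enumerate}
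\renewcommand{\labelenumi}{(\alph{enumi})}
\item $M$ and $T$ are of weak type $(1,1)$; see \cite[Ch. 2 and Th. 5.10]{D}.
\item $\|M_vf\|_{L^2(v)}\le c(n)\|f\|_{L^2(v)}$ for every weight $v$; see \cite[Sec. 7.1]{G}.
\end{enumerate}

\subsection{The grand maximal truncation}

For $f\in L_c^\infty$ and $Q\in\D$, set
$$T_Qf(x)=\int_{\R^n\setminus Q^*}K(x,y)f(y)dy\quad(x\in Q),$$
so that $Tf=T_Qf+T(f\chi_{Q^*})$ a.e. on $Q$. Define
$$s_Q(f)=\sup_Q|T_Qf|\quad\text{and}\quad M_Tf(x)=\sup_{x\in Q\in\D}s_Q(f).$$
If $R\subseteq Q$, then $T_Rf=T_Qf+T_R(f\chi_{Q^*})$ on $R$, and hence
\begin{equation}\label{loc}
s_R(f)\le s_Q(f)+s_R(f\chi_{Q^*})\quad(R\subseteq Q).
\end{equation}

The operator $M_T$ and the next lemma are due to Lerner \cite{L2}. We include a proof; that of (ii) is Cotlar's classical argument,
arranged as in \cite{LO}.

\begin{lemma}\label{mt} Let $f\in L_c^\infty$. Then
\begin{enumerate}
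\renewcommand{\labelenumi}{(\roman{enumi})}
\item $|Tf|\le M_Tf+c|f|$ almost everywhere;
\item $|\{M_Tf>\lambda\}|\le c\|f\|_{L^1}/\lambda$ for all $\lambda>0$.
\end{enumerate}
\end{lemma}

\begin{proof} If $x\in Q\in\D$, then the $L^2$ boundedness of $T$ gives
$$|Tf|_Q\le s_Q(f)+|T(f\chi_{Q^*})|_Q\le M_Tf(x)+c\big((|f|^2)_{Q^*}\big)^{1/2}.$$
Shrinking $Q$ to $x$ proves (i).

For $z,z'\in Q$ and $y\notin Q^*$ we have $|z-z'|<|z-y|/2$. By the smoothness of $K$,
\begin{equation}\label{osc}
|T_Qf(z)-T_Qf(z')|\le c\sum_{m\ge1}2^{-m\delta}|f|_{2^mQ}\le c\inf_QMf.
\end{equation}
Put $G=\{|Tf|>\lambda\}$. Suppose that $Mf(x)\le\lambda$ and $M\chi_G(x)\le 1/3$, and let $x\in Q\in\D$.
Then $G$ occupies at most a third of $Q$. Since $\|f\chi_{Q^*}\|_{L^1}\le\lambda|Q^*|$, by (a) the same is true of the set
$\{|T(f\chi_{Q^*})|>c\lambda\}$ for a suitable $c$. Hence $|T_Qf|\le(1+c)\lambda$ at some point of $Q$, and (\ref{osc}) gives
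$s_Q(f)\le c'\lambda$. Thus
$$\{M_Tf>c'\lambda\}\subset\{Mf>\lambda\}\cup\{M\chi_G>1/3\}.$$
By (a), the set on the right has measure at most $c(\|f\|_{L^1}/\lambda+|G|)\le c\|f\|_{L^1}/\lambda$.
\end{proof}

\section{Proof of (\ref{ineq}) and of Theorem \ref{a2}}

Since $|f||g|\le\MM(f,g)$ a.e., part (i) of Lemma \ref{mt} reduces (\ref{ineq}) to the following statement.

\begin{prop}\label{main} If $f,g\in L_c^\infty$ and $g\ge0$, then
$$\int_{\R^n}(M_Tf)g\le c\int_{\R^n}\MM(f,g).$$
\end{prop}

\begin{proof} Below $Q$ and $R$ are dyadic cubes, and $\widetilde Q=(\widehat Q)^*$. Set
$$S_Q=\sup_{R\supseteq Q}s_R(f)\quad\text{and}\quad a_Q=S_Q-S_{\widehat Q}\ge0.$$
Along the cubes $Q$ containing a point $x$, the numbers $S_Q$ are finite, vanish as soon as $Q^*\supset\operatorname{supp}f$,
and increase to $M_Tf(x)$ as $Q$ shrinks. Telescoping, we get
\begin{equation}\label{sum}
M_Tf=\sum_{Q}a_Q\chi_Q
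\end{equation}
and, for $x\in Q$,
\begin{equation}\label{tail}
\sum_{R\subseteq Q}a_R\chi_R(x)=M_Tf(x)-S_{\widehat Q}\le M_T(f\chi_{\widetilde Q})(x).
\end{equation}
To check the inequality, let $x\in R$. If $R\supseteq\widehat Q$, then $s_R(f)\le S_{\widehat Q}$. Otherwise $R\subset\widehat Q$,
and $s_R(f)\le S_{\widehat Q}+M_T(f\chi_{\widetilde Q})(x)$ by (\ref{loc}).

Both $M_T$ and $M$ are of weak type $(1,1)$. Hence there is $A=A(n,T)$ such that, for every $Q$, the set
$$E_Q=\big\{x\in Q:\ M_T(f\chi_{\widetilde Q})(x)\le A|f|_{\widetilde Q},\ \ M(g\chi_Q)(x)\le Ag_Q\big\}$$
has measure at least $|Q|/2$. By (\ref{sum}) and Fubini's theorem,
\begin{equation}\label{fub}
\int_{\R^n}(M_Tf)g=\sum_Ra_Rg_R|R|\le 2\int_{\R^n}\sum_Ra_Rg_R\chi_{E_R}(x)\,dx.
\end{equation}
Fix $x$, and take any finite collection of cubes $R$ with $x\in E_R$. They are nested; let $Q$ be the largest one.
By (\ref{tail}), and since $x\in E_Q$, their contribution to the last sum is at most
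\begin{align*}
\sum_{R\subseteq Q}a_Rg_R\chi_R(x)&\le M(g\chi_Q)(x)\,M_T(f\chi_{\widetilde Q})(x)\\
&\le A^2g_Q|f|_{\widetilde Q}\le c\,\MM(f,g)(x).
\end{align*}
In the final step we enclosed $\widetilde Q$ in a cube of comparable size centered at~$x$. So the integrand on the right of
(\ref{fub}) is at most $c\,\MM(f,g)(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{a2}] Let $\sigma=w^{-1}$ and $f,g\in L_c^\infty$. For a cube $B$ centered at $x$ we have
$|f|_B\le\sigma_BM_\sigma(fw)(x)$ and $|g|_B\le w_BM_w(g\sigma)(x)$. Therefore
$$\MM(f,g)\le\|w\|_{A_2}M_\sigma(fw)M_w(g\sigma).$$
Insert this in (\ref{ineq}), write $1=\sigma^{1/2}w^{1/2}$, and apply the Cauchy-Schwarz inequality and (b):
\begin{align*}
\int_{\R^n}|Tf||g|&\le c\|w\|_{A_2}\|M_\sigma(fw)\|_{L^2(\sigma)}\|M_w(g\sigma)\|_{L^2(w)}\\
&\le c\|w\|_{A_2}\|f\|_{L^2(w)}\|g\|_{L^2(\sigma)}.
\end{align*}
By duality, (\ref{lin}) holds for $f\in L_c^\infty$, and this space is dense in $L^2(w)$.
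\end{proof}

The argument applies equally to kernels with a Dini modulus of continuity $\omega$. Fact (a) remains true for them, and
in (\ref{osc}) one only has to replace $2^{-m\delta}$ by $\omega(2^{-m})$.

\section{Maximal truncations and Banach function spaces}

Let
$$T_\natural f(x)=\sup_{0<\varepsilon<\nu}\Big|\int_{\varepsilon<|x-y|<\nu}K(x,y)f(y)dy\Big|.$$

\begin{prop}\label{nat} Inequality (\ref{ineq}), and hence (\ref{lin}), holds with $T_\natural$ in place of $T$.
\end{prop}

\begin{proof} Let $f\in L_c^\infty$. Given $x$ and $\varepsilon$, choose $Q\in\D$ containing $x$ with
$\varepsilon/2<\operatorname{diam}Q^*\le\varepsilon$. By the size condition on $K$, the integral of $K(x,y)f(y)$ over
$|x-y|>\varepsilon$ differs from $T_Qf(x)$ by at most $cMf(x)$. Thus $T_\natural f\le 2M_Tf+cMf$, and it remains to prove
Proposition \ref{main} for $Mf$.

The proof of that proposition used three properties of the numbers $s_Q(f)$: they tend to $0$ along increasing chains of cubes,
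they satisfy (\ref{loc}), and $f\mapsto\sup_{Q\in\D}s_Q(f)\chi_Q$ is of weak type $(1,1)$. The numbers $|f|_{Q^*}$ have all three
properties, and $\sup_{Q\in\D}|f|_{Q^*}\chi_Q$ is pointwise comparable to $Mf$. This gives (\ref{ineq}) for $T_\natural$, and then
(\ref{lin}) for $f\in L_c^\infty$.

For a general locally integrable $f$, let $f_k=f\chi_{\{|x|\le k,\,|f(x)|\le k\}}$. Then
$T_\natural f\le\liminf_kT_\natural f_k$, and Fatou's lemma applies.
\end{proof}

Following \cite{L1}, call a family ${\mathcal S}=\{Q_j^k\}$ in a dyadic grid ${\mathscr D}$ sparse if the cubes with a fixed $k$
are disjoint, their unions $\Omega_k$ decrease, and $|\Omega_{k+1}\cap Q_j^k|\le|Q_j^k|/2$. Put
${\mathcal A}_{{\mathscr D},{\mathcal S}}f=\sum_{j,k}f_{Q_j^k}\chi_{Q_j^k}$. The central estimate of \cite{L1} states that, for
every Banach function space $X$,
\begin{equation}\label{X}
\|T_\natural f\|_X\le c(n,T)\sup_{{\mathscr D},{\mathcal S}}\|{\mathcal A}_{{\mathscr D},{\mathcal S}}|f|\|_X.
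\end{equation}
It follows from Proposition \ref{nat} by a standard argument, which we recall.

There are $3^n$ dyadic grids such that every cube lies in a cube of comparable size from one of them \cite[Lemma 2.5]{HLP}.
Hence $\MM(f,g)$ is at most a constant times the sum, over these grids ${\mathscr D}$, of
$$\MM^{\mathscr D}(f,g)=\sup_{Q\in{\mathscr D}}|f|_Q|g|_Q\chi_Q.$$
Let $f,g\in L_c^\infty$ and $b=4^{n+1}$. For $k\in{\mathbb Z}$, let $Q_j^k$ be the maximal cubes of ${\mathscr D}$ with
$|f|_Q|g|_Q>b^k$. By maximality, this product is at most $4^nb^k$ on each of them. Summing over the cubes $Q_i^{k+1}\subseteq Q_j^k$
and using the Cauchy-Schwarz inequality, we get
$$|\Omega_{k+1}\cap Q_j^k|\le b^{-(k+1)/2}\Big(\int_{Q_j^k}|f|\int_{Q_j^k}|g|\Big)^{1/2}\le\frac12|Q_j^k|.$$
So ${\mathcal S}=\{Q_j^k\}$ is sparse, and
\begin{align*}
\int_{\R^n}\MM^{\mathscr D}(f,g)&\le\sum_kb^{k+1}|\Omega_k|\le b\int_{\R^n}({\mathcal A}_{{\mathscr D},{\mathcal S}}|f|)|g|\\
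&\le b\|{\mathcal A}_{{\mathscr D},{\mathcal S}}|f|\|_X\|g\|_{X'}.
\end{align*}
Since $X''=X$ \cite[Ch. 1]{BS}, Proposition \ref{nat} now gives (\ref{X}) for $f\in L_c^\infty$. The general case follows from the
approximation by $f_k$ above and the Fatou property of $X$.

\end{document}
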